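\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{kt}{Khintchine's Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Khintchine's Theorem with random fractions]
{A short proof of Khintchine's Theorem\\ with random fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

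\begin{document}

\begin{abstract}
  Ram\'irez (2017) showed that Khintchine's Theorem almost surely
  survives when each denominator $n$ keeps only $f(n)$ numerators,
  chosen at random, provided that on average $f$ is either linear, or
  positive and bounded. We give a short, self-contained proof. The
  main step compares the radii of the approximating intervals with
  the lengths of the connected components of their union. It takes the
  place of ubiquity theory, and it needs neither overlap estimates nor
  the Lebesgue Density Theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, and let $\lambda$ be Lebesgue measure. Given
sets of numerators $P_n\subset[n]$ and a function
$\Psi:\NN\to\RR_{\geq0}$, put $P=(P_n)_{n=1}^\infty$ and
\[
  W^P(\Psi):=\Bigl\{x\in[0,1]: \Bigl|x-\frac an\Bigr|<\Psi(n)
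  \text{ for infinitely many pairs $(a,n)$ with } a\in P_n\Bigr\}.
\]
When every numerator is allowed, the measure of this set is given by a
classical result.

\begin{kt}[\cite{Khintchine}, 1924]
  Let $P_n=[n]$ for all $n$, and let $\Psi$ be non-increasing. Then
  $\lambda(W^P(\Psi))$ is $1$ if $\sum n\Psi(n)$ diverges, and $0$ if
  it converges.
\end{kt}

Ram\'irez~\cite{Ramirez} introduced the following random version. Fix
integers $0\leq f(n)\leq n$. Let $\Omega_f$ be the space of all $P$
with $\#P_n=f(n)$ for every $n$, and let $\PP_f$ be the probability
measure under which the $P_n$ are independent, each uniform among the
$f(n)$-element subsets of $[n]$. Put $F(N)=\sum_{n\leq N}f(n)$. We call
$f$ \emph{linear on average} if $F(N)\gg N^2$ for all large $N$, and
\emph{bounded on average} if $F(N)\ll N$. Our aim is a simple proof of
his main theorem~\cite[Theorem~1.2]{Ramirez}.

\begin{theorem}\label{thm:main}
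  Let $f$ be linear on average or bounded on average. Then
  $\PP_f$-almost every $P\in\Omega_f$ satisfies
  \[
    \lambda\bigl(W^P(\Psi)\bigr)=
    \begin{cases}
      1&\text{if }\sum_{n=1}^\infty f(n)\Psi(n)=\infty,\\
      0&\text{if }\sum_{n=1}^\infty f(n)\Psi(n)<\infty,
    \end{cases}
  \]
  simultaneously for all non-increasing $\Psi:\NN\to\RR_{\geq0}$.
\end{theorem}

\begin{remark}
  In the bounded case, \cite{Ramirez} also assumes that the average
  order of $f$ is positive, meaning $F(N)\gg N$. We have no need for
  this. For example, we may keep one numerator for each prime
  denominator and none for the others, a situation that
  Kowalski~\cite{Kowalski} studied for $\Psi(n)=c/n$.
\end{remark}

The only earlier proof that we know is the original one. (The later
theorem of Kaziulyt\.e and Ram\'irez~\cite{KR} concerns a different
random model, with $\Psi$ fixed before $P$ is chosen.) That proof
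invokes the ubiquity theorem of Beresnevich, Dickinson and
Velani~\cite{BDV}, and verifies local ubiquity along geometric blocks
of denominators in two different ways. The linear case uses M\"obius
inversion, the mean value of $n/\varphi(n)$, a reverse H\"older
inequality and hypergeometric variances. The bounded case uses an
occupancy problem with negatively correlated variables.

Here we arrange the fractions in one sequence and ask two things of it:
that it be uniformly distributed, and that no substantial share of its
first $M$ terms fit into $o(M)$ intervals of length $1/M$. Center
intervals of non-increasing radii $r_i$ at the terms of such a
sequence. We show in~\S\ref{sec:diffuse} that if their union misses a
set of positive measure, then for some constant $K$ and all large $k$,
its $k$th longest component has length at least $r_{Kk}$. The
components are disjoint, so $\sum r_i$ converges. The two properties are
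checked in~\S\ref{sec:replacement} and~\S\ref{sec:random}, where the
linear and bounded cases differ only in one estimate for an
expectation. We quote only the Strong Law of Large Numbers, Markov's
inequality and the convergence Borel--Cantelli Lemma.

\begin{remark}[Earlier work]
  Sequences satisfying the conclusion of Lemma~\ref{lem:components}
  are called \emph{eutaxic} or \emph{Borel--Cantelli}. Their study goes
  back to Kurzweil~\cite{Kurzweil}, Lesca, de~Mathan and Reversat;
  see~\cite{Reversat,Durand}. Closest to the lemma are the criteria of
  Boshernitzan and Chaika~\cite[Theorems~1 and~3, Corollary~2]{BC}, who
  in particular treat uniformly distributed, well-separated sequences
  and recover Khintchine's Theorem from the Farey sequence. They too
  use the fact that a few intervals of small total length cannot
  capture many well-spaced points. They then gain measure block by
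  block and finish with the Lebesgue Density Theorem. Our lemma is a
  variant of their criteria, and what we contribute to it is the proof
  by ranking components.

  Several other devices are borrowed. Studying a closed set through
  the ranked lengths of its complementary intervals is familiar from
  Besicovitch and Taylor~\cite{BT}. The spacing of Farey fractions is
  used in~\cite{Ramirez}, and fractions are sorted by greatest common
  divisor in~\cite{KR}, among many other places. Exponential moments,
  and the comparison of sampling with and without replacement, are
  standard; see~\cite{Hoeffding}.
\end{remark}

\section{Notation}\label{sec:notation}

Constants implied by $\ll$ and $\gg$ are positive and depend only on
$f$. For $M\in\NN$, the \emph{$M$-cells} are the intervals
$\bigl(\frac{b-1}M,\frac bM\bigr]$ with $b\in[M]$. We write
$\calA_M(\eps)$ for the family of all unions of at most $\eps M$ of
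these cells. It has at most $2^M$ members. Given a sequence $(x_i)$ in
$(0,1]$ and a set $A$, we put
\[
  X_M(A):=\#\{i\leq M: x_i\in A\}.
\]
The sequence is \emph{uniformly distributed} if
$X_M(I)/M\to\lambda(I)$ for every interval $I\subset(0,1]$.

\section{Diffuse sequences}\label{sec:diffuse}

This section contains the deterministic part of the argument.

\begin{definition}[Diffuseness]
  A sequence $(x_i)$ in $(0,1]$ is \emph{diffuse} if for every
  $\delta>0$ there is an $\eps>0$ such that, for all sufficiently
  large $M$,
  \begin{equation}\label{eq:diffuse}
    X_M(A)\leq\delta M\qquad\text{for every }A\in\calA_M(\eps).
  \end{equation}
\end{definition}

\begin{lemma}\label{lem:components}
  Let $(x_i)$ be uniformly distributed and diffuse, and let
  $r_1\geq r_2\geq\dots\geq0$ satisfy $\sum r_i=\infty$. Then for
  almost every $x\in(0,1]$ we have $|x-x_i|<r_i$ for infinitely
  many~$i$.
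\end{lemma}

\begin{proof}
  All $r_i$ are positive, and after replacing $r_i$ by $\min\{r_i,1\}$
  we may assume $r_i\leq1$. Then $B_i:=(x_i-r_i,x_i+r_i)\cap(0,1]$ is
  an interval of length at least $r_i$ that contains $x_i$. It suffices
  to prove, for each $m$, that $U:=\bigcup_{i>m}B_i$ has measure $1$.
  Suppose instead that $\lambda(U)=1-2\delta$ with $\delta>0$.

  List the connected components of $U$ as $J_1,J_2,\dots$, with lengths
  $\ell_1\geq\ell_2\geq\cdots$, padding the list with empty sets if it
  is finite. Note that $\sum\ell_j\leq1$. Take $\eps$ as
  in~\eqref{eq:diffuse}, fix an integer $K\geq3/\eps$, and fix $h$ with
  $\sum_{j>h}\ell_j\leq1/K$.

  Let $k>h$ be large and put $M=Kk$. By uniform distribution,
  \[
    X_M(J_1\cup\dots\cup J_h)\leq(1-2\delta+o(1))M\qquad(k\to\infty).
  \]
  The number of $M$-cells that meet $J_{h+1}\cup\dots\cup J_k$ is at
  most
  \[
    \sum_{j=h+1}^k(M\ell_j+2)\leq\frac MK+2k=3k\leq\eps M,
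  \]
  so~\eqref{eq:diffuse} gives
  $X_M(J_{h+1}\cup\dots\cup J_k)\leq\delta M$. This leaves at least
  $(\delta-o(1))M$ indices $i\leq M$ with
  $x_i\notin J_1\cup\dots\cup J_k$, and for large $k$ one of them
  exceeds $m$. For that $i$, the interval $B_i$ lies in a component
  $J_j$ with $j>k$. Therefore
  \[
    r_{Kk}\leq r_i\leq\ell_j\leq\ell_k
  \]
  for all large $k$, and $\sum_k r_{Kk}$ converges. By monotonicity,
  $\sum_{i\geq K}r_i\leq K\sum_{k\geq1}r_{Kk}<\infty$, which is a
  contradiction.
\end{proof}

\section{Random fractions drawn with replacement}\label{sec:replacement}

In this section we find a sequence of \emph{independent} fractions
inside the random $P$. Here and in~\S\ref{sec:random} we assume that
$\sum f(n)=\infty$. Let $q_1\leq q_2\leq\cdots$ be the sequence in
which each $n$ appears exactly $f(n)$ times. Then $q_i\to\infty$ and
\begin{equation}\label{eq:qi}
  F(q_i-1)<i\leq F(q_i).
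\end{equation}
Let $u_1,u_2,\dots$ be independent uniform random points of $(0,1]$,
and define
\[
  a_i:=\lceil q_iu_i\rceil,\qquad x_i:=\frac{a_i}{q_i}.
\]
The $a_i$ are independent, and $a_i$ is uniform on $[q_i]$. For each
$n$, the set $\{a_i:q_i=n\}$ has at most $f(n)$ elements. Using fresh
randomness for each $n$, choose $P_n$ uniformly among the
$f(n)$-element subsets of $[n]$ that contain it. Thus
$a_i\in P_{q_i}$ for all $i$. We write $\PP$ and $\EE$ for probability
and expectation in this experiment.

\begin{lemma}\label{lem:coupling}
  The law of $P=(P_n)$ is $\PP_f$, and $(x_i)$ is almost surely
  uniformly distributed.
\end{lemma}

\begin{proof}
  The $P_n$ are independent. The law of $P_n$ is invariant under all
  permutations of $[n]$, so it is uniform on the $f(n)$-element
  subsets.

  The Strong Law of Large Numbers, applied to the intervals with
  rational endpoints, shows that $(u_i)$ is almost surely uniformly
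  distributed. Since $|x_i-u_i|\leq1/q_i\to0$, so is $(x_i)$.
\end{proof}

\section{Random diffuseness when \texorpdfstring{$f(n)$}{f(n)} is
  linear or bounded on average}\label{sec:random}

We now show that the sequence just constructed is almost surely
diffuse. The hypotheses on the average of $f$ enter only through the
next lemma.

\begin{lemma}\label{lem:mean}
  Let $f$ be linear on average or bounded on average. Then
  \[
    \EE\bigl(X_M(A)\bigr)\ll\sqrt\eps\,M,
  \]
  uniformly for $M\in\NN$, $\eps\in(0,1]$ and $A\in\calA_M(\eps)$.
\end{lemma}

\begin{proof}
  Suppose first that $f$ is linear on average. By~\eqref{eq:qi}, there
  is an integer $C$ such that $q_M^2\leq CM$ for all $M$. Put $N=q_M$.
  Since $f(n)\leq n$,
  \begin{align*}
    \EE\bigl(X_M(A)\bigr)
    &\leq\sum_{n\leq N}\frac{f(n)}n\,\#\{a\in[n]:a/n\in A\}\\
    &\leq\#\{(a,n):1\leq a\leq n\leq N,\ a/n\in A\}.
  \end{align*}
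  Among these pairs, consider those with $\gcd(a,n)=d$. There are at
  most $(N/d)^2\leq CM/d^2$ of them. They also give distinct rationals
  $a/n$, which are at least $1/N^2\geq1/(CM)$ apart, so at most $C$ lie
  in any one cell and at most $C\eps M$ lie in $A$. Summing over $d$,
  \[
    \EE\bigl(X_M(A)\bigr)\leq CM\sum_{d=1}^\infty\min\{\eps,d^{-2}\}
    \leq CM\int_0^\infty\min\{\eps,t^{-2}\}\,dt=2C\sqrt\eps\,M.
  \]

  Suppose next that $f$ is bounded on average. By~\eqref{eq:qi}, there
  is a constant $C$ such that $i\leq Cq_i$ for all $i$. An $M$-cell
  contains at most $q_i/M+1$ multiples of $1/q_i$, so for
  $i>\sqrt\eps\,M$ we have
  \[
    \PP(x_i\in A)\leq\eps M\Bigl(\frac1M+\frac1{q_i}\Bigr)
    \leq\eps+\frac{C\eps M}i\leq(1+C)\sqrt\eps.
  \]
  There are at most $\sqrt\eps\,M$ other indices. Hence
  $\EE(X_M(A))\leq(2+C)\sqrt\eps\,M$.
\end{proof}

\begin{proposition}[Random diffuseness]\label{prop:diffuse}
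  Let $f$ be linear on average or bounded on average. Then $(x_i)$ is
  almost surely diffuse.
\end{proposition}

\begin{proof}
  Fix $\delta>0$ and put $z=e^{2/\delta}$. By Lemma~\ref{lem:mean},
  there is an $\eps>0$ such that $\EE(X_M(A))\leq M/z$ for all $M$ and
  all $A\in\calA_M(\eps)$. For such $A$, independence gives
  \[
    \EE\bigl(z^{X_M(A)}\bigr)
    =\prod_{i\leq M}\bigl(1+(z-1)\PP(x_i\in A)\bigr)
    \leq e^{z\,\EE(X_M(A))}\leq e^M,
  \]
  and Markov's inequality gives
  $\PP(X_M(A)>\delta M)\leq z^{-\delta M}e^M=e^{-M}$. There are at most
  $2^M$ choices of $A$, so~\eqref{eq:diffuse} fails at $M$ with
  probability at most $(2/e)^M$. By the Borel--Cantelli Lemma, it
  almost surely holds for all large $M$. Now let $\delta$ run through
  $1,\frac12,\frac13,\dots$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
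  The points within $\Psi(n)$ of some $a/n$ with $a\in P_n$ form a set
  of measure at most $2f(n)\Psi(n)$. So the convergence case holds for
  every $P$, by the Borel--Cantelli Lemma. If $\sum f(n)<\infty$, the
  divergence case never arises, and we may therefore assume that
  $\sum f(n)=\infty$.

  By Lemma~\ref{lem:coupling} and Proposition~\ref{prop:diffuse}, the
  sequence of~\S\ref{sec:replacement} is uniformly distributed and
  diffuse with probability $1$. Conditioning on $P$, whose law is
  $\PP_f$, we see that for $\PP_f$-almost every $P$ there exists a
  uniformly distributed, diffuse sequence $x_i=a_i/q_i$ with
  $a_i\in P_{q_i}$ for all $i$. Fix such a $P$ and such a sequence.
  Neither choice involves $\Psi$.

  Now let $\Psi$ be any non-increasing function with
  $\sum f(n)\Psi(n)=\infty$. The radii $r_i:=\Psi(q_i)$ are
  non-increasing, and
  \[
    \sum_{i=1}^\infty r_i=\sum_{n=1}^\infty f(n)\Psi(n)=\infty.
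  \]
  By Lemma~\ref{lem:components}, almost every $x\in(0,1]$ satisfies
  $|x-a_i/q_i|<\Psi(q_i)$ for infinitely many $i$. Since
  $a_i\in P_{q_i}$ and $q_i\to\infty$, every such $x$ belongs to
  $W^P(\Psi)$.
\end{proof}

\end{document}
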